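\documentclass{article}

\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Thermodynamic Limit of Relativistic Matter\\ in the No--Pair Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider neutral matter made of Dirac electrons and quantum nuclei, in the Brown--Ravenhall model and in the no--pair model with a self--generated magnetic field. We prove that the free energy per unit volume has a limit which does not depend on the shape of the container. This holds at zero and at positive temperature, without ultraviolet cutoff, inside the range of parameters for which Lieb, Siedentop and Solovej proved stability.
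\end{abstract}

\section{Introduction}

Thermodynamics rests on the premise that the free energy of a large body is proportional to its volume and does not depend on its shape. For a microscopic model of matter this has to be proved, and the proof has two parts. One needs a lower bound on the energy which is linear in the number of particles (stability of matter), and one needs the convergence of the free energy per unit volume (existence of the thermodynamic limit).

For non--relativistic Coulomb systems the first part is due to F. Dyson and A. Lenard \cite{DL} and the second to E. Lieb and J. Lebowitz \cite{LLeb}. The limit was later obtained for crystals by C. Fefferman \cite{Fe}. C. Hainzl, M. Lewin and J. P. Solovej \cite{HLS} gave a general method, based on an inequality of G. M. Graf and D. Schenker \cite{GS}, which allows a prescribed periodic magnetic field. For non--relativistic matter coupled to the quantized field, E. Lieb and M. Loss \cite{LL2} proved a lower bound on the free energy. Magnetic forces between spins on a lattice were treated by R. Griffiths \cite{Gr}; see also the recent work \cite{JQLHZ}.

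Relativistic electrons are usually described by no--pair Hamiltonians, which go back to G. Brown and D. Ravenhall \cite{BR}. Here each electron is restricted to the positive spectral subspace of a Dirac operator. E. Lieb, H. Siedentop and J. P. Solovej \cite{LSS} proved in 1997 that such matter is stable even if it may generate an arbitrary classical magnetic field, provided that this field is included in the Dirac operator. Further stability results can be found in \cite{LL1, RSS}, and a periodic mean--field model is studied in \cite{CMPS}. We know of no proof of the existence of the thermodynamic limit for a many--body no--pair Hamiltonian, with or without magnetic field.

In this paper we prove the existence of the limit both for the Brown--Ravenhall model (Theorem~\ref{BR theorem}) and for the model of \cite{LSS} (Theorem~\ref{magnetic theorem}). One has to cut a large system into cells and to assemble another large system from these cells. Both operations conflict with the non--locality of the projector $\Lambda$ onto the positive subspace. We start from the idea by which S. Morozov and S. Vugalter \cite{MV} proved the HVZ theorem for Brown--Ravenhall atoms: the commutator of $\Lambda$ with a slowly varying function is small \emph{and smoothing}, and the kernel of $\Lambda$ decays exponentially. In a magnetic field we obtain these properties by the resolvent method of O. Matte and E. Stockmeyer \cite{MS}.

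The localization error in \cite{MV} depends on the number of electrons, and this is the main obstacle. Localization in a cell of size $\ell$ moves every electron out of the positive subspace by an amount of order $\ell^{-1}$. The Coulomb energy of the cell is a sum of terms of order $\ell^5$ which cancel down to $\ell^3$. If the electrons are projected back and these terms are estimated separately, the error is of order $\ell^4$, which exceeds the volume. We multiply the commutator by a parameter instead, so that the Coulomb energy becomes a polynomial in this parameter. The smoothing property and the Pauli principle control the nonlinear terms. Stability of matter, applied at a large value of the parameter, then controls the linear term (Lemma~\ref{projection lemma}).

The long range fields of the cells are a second obstacle. We join the magnetic fields of adjacent cells by reflections. The macroscopic electric fields are made negligible by a suitable choice of $\ell$.

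\section{Preliminaries}

We put $\hbar$, the speed of light and the electron mass equal to one. $\alpha>0$ is the fine structure constant. In the \emph{Brown--Ravenhall model} the set of vector potentials is $\cA:=\{0\}$. In the \emph{magnetic model} $\cA$ consists of all $A\in L_6(\R^3,\R^3)$ with $B:=\curl A\in L_2$. For $A\in\cA$ let
\[
P_A:=-i\nabla+A,\qquad D_A:=\al\cdot P_A+\beta,\qquad m(A):=\int_{\R^3}|B|^2,
\]
where $\al,\beta$ are the Dirac matrices in the standard representation. We omit $A$ when no confusion can arise. The operator $D$ is self--adjoint on $H^1(\R^3,\mathbb{C}^4)$, and
\begin{equation}\label{square}
\|Df\|^2=\|\al\cdot Pf\|^2+\|f\|^2\ge\|Pf\|^2-\langle|B|f,f\rangle+\|f\|^2 .
\end{equation}
In particular $|D|\ge1$. Let $\Lambda_A$ be the projector onto the positive spectral subspace of $D_A$, and $\Lambda^\perp:=1-\Lambda$. The Foldy--Wouthuysen map is
\[
U_A:=g(D_A)\frac{1+\beta}2,\qquad g(t):=\sqrt{\frac{2t}{1+t}}\ \ (t>0),\qquad g(t):=0\ \ (t<0).
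\]
It commutes with $|D|$. The compressions of $\Lambda$ to the upper and to the lower spinors are $(1\pm|D|^{-1})/2$. Hence $U$ maps the space $L_2(\R^3,\mathbb{C}^2)$ of upper spinors unitarily onto $\Ran\Lambda$.

The nuclei are spinless bosons or fermions of mass $M>0$ and charge $Z\in\mathbb{N}$. A \emph{state} $\Gamma$ is a density matrix on the product of the fermionic Fock space over $L_2(\R^3,\mathbb{C}^4)$ and the Fock space of the nuclei. We assume that it commutes with both particle numbers, that these are bounded, and that the kinetic energy is finite. Expectations are denoted by $\langle\cdot\rangle$. $N$ and $K$ are the (expected) numbers of electrons and nuclei, and $n:=N+K$. The one--electron density matrix is $\gamma$, with $0\le\gamma\le1$, and its density is $\rho_\gamma$. We denote the positions of the nuclei by $y_k$, and the positions and charges of all particles by $x_a$ and $z_a\in\{-1,Z\}$. We put
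\begin{gather*}
T(\Gamma):=\Tr|D|\gamma+\frac1{2M}\Big\langle\sum_k\big(-i\nabla_k-ZA(y_k)\big)^2\Big\rangle,\\
V(\Gamma):=\Big\langle\sum_{a<b}\frac{z_az_b}{|x_a-x_b|}\Big\rangle,\qquad S(\Gamma):=-\Tr\Gamma\log\Gamma .
\end{gather*}

Let $\Omega\subset\R^3$ be bounded and open. The nuclei are confined to $\Omega$ by Dirichlet conditions. This is impossible for the electrons, since $\Ran\Lambda_0$ contains no nonzero function of compact support (see \cite{Th}). We allow either of two substitutes.

\emph{Hard wall:} the electrons belong to $U_AL_2(\Omega,\mathbb{C}^2)$, and $E_{\rm wall}:=0$.

\emph{Soft wall:} the electrons belong to $\Ran\Lambda_A$, and $E_{\rm wall}$ is the integral of $\rho_\gamma$ against a fixed power, not less than one, of $\dist(x,\Omega)$.

The free energy of the neutral system at temperature $\tau\ge0$ is
\begin{equation}\label{F}
F(K,\Omega):=\inf_{A\in\cA}\ \inf_\Gamma\Big\{T(\Gamma)+\alpha V(\Gamma)+E_{\rm wall}(\Gamma)+\frac{m(A)}{8\pi\alpha}-\tau S(\Gamma)\Big\},
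\end{equation}
where $\Gamma$ runs over the confined states with exactly $K$ nuclei and $ZK$ electrons. For $\tau=0$ this is the ground state energy. All terms are invariant under gauge transformations and under simultaneous isometries of $\Omega$, $A$ and $\Gamma$, including reflections.

We call $(K_j,\Omega_j)$ a \emph{van Hove sequence of density} $\nu>0$ if $|\Omega_j|\to\infty$, $K_j/|\Omega_j|\to\nu$, and
\[
\big|\{x:\dist(x,\partial\Omega_j)\le r\}\big|\big/|\Omega_j|\to0\quad\text{for every }r>0 .
\]
Finally, let
\[
b_Z:=2.2159\,Z^{2/3}+1.0307,\qquad\kappa:=\frac\pi2Z+2^{1/3}b_Z,\qquad L_0:=0.06003 .
\]
Positive constants $C$, $c$ may depend on $\alpha,Z,M,\tau,\nu$ and the wall, but not on $A$, on the state or on the domain. Any further dependence is shown by a subscript.

Our results are the following.

\begin{theorem}\label{BR theorem}
In the Brown--Ravenhall model let $\kappa\alpha<1$. For all $\nu>0$ and $\tau\ge0$ there is a finite number $f(\nu,\tau)$ such that
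\[
\lim_{j\to\infty}\frac{F(K_j,\Omega_j)}{|\Omega_j|}=f(\nu,\tau)
\]
for every van Hove sequence of density $\nu$ and for every choice of the wall. The function $f$ is convex in $\nu$ and concave in $\tau$.
\end{theorem}

\begin{theorem}\label{magnetic theorem}
The same statements hold in the magnetic model if
\begin{equation}\label{condition}
(\kappa\alpha)^2+(16\pi L_0\alpha)^{2/3}<1 .
\end{equation}
The limit does not change if $A$ is required to vanish outside $\Omega_j$.
\end{theorem}

\begin{remark}
Condition \eqref{condition} is the stability condition of \cite{LSS} with a strict inequality. For $\alpha=1/137$ it means $Z\le56$, and the hypothesis of Theorem~\ref{BR theorem} means $Z\le59$. We do not claim that these ranges are optimal.
\end{remark}

\begin{remark}
As in \cite{LSS}, the magnetic field is classical. The quantized field of \cite{LL1} is not treated here.
\end{remark}

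We prove both theorems at once. Section~\ref{lemmata} collects the tools. In Section~\ref{easy} we assemble a large system from given blocks. In Section~\ref{hard} we extract such blocks from an almost minimizing state.

\section{Technical Lemmata}\label{lemmata}

A \emph{cutoff} is a Lipschitz function $0\le\chi\le1$ with $|\nabla\chi|^2+|\nabla\sqrt{1-\chi^2}|^2\le1$. $I_\Sigma$ is the indicator function of a set $\Sigma$.

\subsection{Commutators and Decay}

Let $G_A$ stand for $\Lambda_A$ or for $g(D_A)$. With $z=\frac12+it$ and $R_A(z):=(D_A-z)^{-1}$ we have, in the strong sense,
\begin{equation}\label{Cauchy}
G_A=a+\lim_{t_0\to\infty}\int_{-t_0}^{t_0}b(t)R_A(z)\,dt ,
\end{equation}
where the number $a$ and the bounded function $b$ do not depend on $A$. For $\Lambda$ one takes $a=1/2$, $b=1/2\pi$. For $g(D)-\sqrt2\Lambda$ one applies Cauchy's formula to $\sqrt{2z/(1+z)}-\sqrt2=O(1/z)$. Moreover,
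\begin{equation}\label{resolvent}
\big\||D|^\mu R(z)\big\|\le C|z|^{\mu-1}\quad(0\le\mu\le1),\qquad\big\|e^\phi R(z)e^{-\phi}\big\|\le2/|z|
\end{equation}
for every bounded real $\phi$ with $|\nabla\phi|\le1/4$. The second bound holds because $e^\phi De^{-\phi}=D+i\al\cdot\nabla\phi$ and $\dist(z,\sigma(D))\ge|z|\ge1/2$.

The next two lemmata are the magnetic counterparts of Lemmata 1 and 2 of \cite{MV}; compare \cite{MS}.

\begin{lemma}\label{commutator lemma}
For bounded Lipschitz functions $f,h$ and $0\le\mu<1$,
\begin{gather*}
\big\||D|^\mu[f,G]\big\|+\big\|[f,G]|D|^\mu\big\|\le C_\mu\|\nabla f\|_\infty,\\
\big\|[h,[f,G]]\big\|\le C\|\nabla h\|_\infty\|\nabla f\|_\infty .
\end{gather*}
\end{lemma}
\begin{proof}
We have $[f,R]=R[D,f]R$, and $[D,f]=-i\al\cdot\nabla f$ commutes with $h$. After insertion into \eqref{Cauchy} the integrands are $O(|z|^{\mu-2})$ and $O(|z|^{-3})$.
\end{proof}

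\begin{lemma}\label{decay lemma}
{\em(i)} For every measurable $\Sigma$ we have $\|e^{\dist(\cdot,\Sigma)/4}G_AI_\Sigma\|\le C$.

{\em(ii)} Let $\chi$ be a cutoff which equals one within distance $d$ of $\Sigma$, and let $A=A'$ on $\supp\chi$. Then
\[
\big\||D_{A'}|^{1/2}(\chi G_A-G_{A'})I_\Sigma\big\|\le Ce^{-d/4}.
\]

{\em(iii)} If in addition $\theta$ is a cutoff supported in $\Sigma$ and $f\in\Ran\Lambda_A$, then
\[
\big\||D_{A'}|^{1/2}\theta\Lambda_{A'}^\perp\chi f\big\|^2\le Ce^{-d/2}\int_\R|z|^{1/2}\big\||\nabla\chi|R_A(z)f\big\|^2dt .
\]
\end{lemma}
\begin{proof}
By \eqref{resolvent} and the resolvent identity, $e^\phi Re^{-\phi}-R=O(|z|^{-2})$. Thus $\|e^\phi Ge^{-\phi}\|\le C$, and (i) follows as $\phi$ increases to $\dist(\cdot,\Sigma)/4$. Since $A=A'$ on $\supp\chi$,
\begin{equation}\label{two fields}
\chi G_A-G_{A'}\chi=\int_\R b(t)R_{A'}(z)[D,\chi]R_A(z)\,dt .
\end{equation}
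By \eqref{resolvent}, $\|[D,\chi]R_AI_\Sigma\|\le Ce^{-d/4}/|z|$, which gives (ii).

For (iii) note that $\theta\Lambda_{A'}^\perp\chi f=\theta(\chi\Lambda_A-\Lambda_{A'}\chi)f$. Let $I$ be the indicator function of $\supp\nabla\chi$. Then $\|\theta R_{A'}I\|\le Ce^{-d/4}/|z|$, and $D_{A'}\theta R_{A'}I=(z\theta+[D,\theta])R_{A'}I$ has norm at most $Ce^{-d/4}$. Hence $\||D_{A'}|^{1/2}\theta R_{A'}I\|\le Ce^{-d/4}|z|^{-1/2}$. It remains to apply the Schwarz inequality in \eqref{two fields}.
\end{proof}

\subsection{Localization of States}

For an open set $O$ let $E_O$ be the square root of the operator defined by the form $\|Df\|^2$ on $H_0^1(O)$. It depends only on $A|_O$, and $E_{\R^3}=|D|$.

\begin{lemma}\label{IMS lemma}
As forms on $L_2(O)$, $|D|\le E_O$. If $\sum_i\chi_i^2=1$ and $\supp\chi_i\subset O_i$, then
\[
\sum_i\chi_iE_{O_i}\chi_i\le|D|+\frac12\Big\|\sum_i|\nabla\chi_i|^2\Big\|_\infty .
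\]
\end{lemma}
\begin{proof}
Let $J$ be a contraction and $X,X'\ge0$. By the Heinz inequality, $\|X'Jf\|\le\|Xf\|$ for all $f$ implies $J^*X'J\le X$. Apply this to the extension by zero and to $Jf=(\chi_if)_i$, using $\sum\|D\chi_if\|^2=\|Df\|^2+\sum\||\nabla\chi_i|f\|^2$ and $|D|\ge1$.
\end{proof}

We use localization in Fock space, as in the appendix of \cite[Part II]{HLS}. For a contraction $f$ of the one--electron space, $\Gamma_f$ is the state whose reduced density matrices are those of $\Gamma$ conjugated by $f$ in each electron variable. Nuclei can be localized in the same way. If $f$ is a function, then each particle is kept independently with probability $f(x)^2$. Suppose that the electrons are distributed over several states by contractions with $\sum f_i^*f_i=1$, and the nuclei by another such family. Then $S(\Gamma)$ is at most the sum of the entropies of these states.

Every state is a mixture of its \emph{sectors}, which have fixed particle numbers. Its entropy exceeds the mean entropy of the sectors by at most $C\log(2+n)$.

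Let $m_*$ be the supremum of $\int_Q|B|^2$ over all unit cubes $Q$.

\begin{lemma}\label{crude lemma}
We have $\|\rho_\gamma\|_{3/2}\le C(1+m_*)\Tr|D|\gamma$. Let $\Gamma$ have $n$ particles, and let $f,f'$ be contractions with
\[
\Tr|D|f\gamma f^*\le E,\qquad\Tr|D|(f-f')\gamma(f-f')^*\le\eps^2E,\qquad\eps\le1 .
\]
Then $|V(\Gamma_f)-V(\Gamma_{f'})|\le Cn(1+m_*)\eps E$. The same holds for every pair potential bounded in modulus by $1/|x|$.
\end{lemma}
\begin{proof}
For $u=|\psi|$ the Sobolev inequality gives
\[
\int_Q|B|u^2\le Cm_*^{1/2}\|u\|_{L_2(Q)}^{1/2}\|u\|_{H^1(Q)}^{3/2}\le\tfrac12\|u\|_{H^1(Q)}^2+Cm_*^2\|u\|_{L_2(Q)}^2 .
\]
With the diamagnetic inequality and \eqref{square} we get $\|P\psi\|\le C(1+m_*)\|D\psi\|$, so $|P|\le C(1+m_*)|D|$. Likewise the Sobolev and Hardy inequalities give $|v|\le C\|v\|_3|P|$ and $|x-y|^{-1}\le2|P|$. The first bound yields the estimate of $\rho_\gamma$ by duality. For the rest, replace $f$ by $f'$ in one factor at a time and use the Schwarz inequality.
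\end{proof}

\subsection{Coulomb Energy and Stability}

We quote the following inequalities; see also \cite{LS}. They hold for every $A$.

(a) (Lieb, Loss, Siedentop \cite{LLS}.) For fixed nuclei and a fixed number of electrons,
\begin{equation}\label{LLS}
V\ge-\frac{\pi Z}2\Tr|P|\gamma-1.63\,b_Z\int\rho_\gamma^{4/3}.
\end{equation}
For all $0\le\gamma\le1$ on $L_2(\R^3,\mathbb{C}^4)$ one has Daubechies' inequality
\begin{equation}\label{Daubechies}
1.63\int\rho_\gamma^{4/3}\le4^{1/3}\Tr|P|\gamma .
\end{equation}

(b) (Lieb--Thirring and Cwikel--Lieb--Rozenblum.) On scalar functions and for $v\ge0$, $\Tr(P^2-v)_-^{1/2}\le L_0\int v^2$. The operator $P^2-v$ has at most $C\int v^{3/2}$ negative eigenvalues.

(c) (Birman, Koplienko, Solomyak; see the appendix of \cite{LSS}.) For $X,X'\ge0$ one has $\Tr(X-X')_-\le\Tr(X^2-X'^2)_-^{1/2}$.

(d) (Baxter, Lieb, Yau \cite{LY}.) Let $d(x)$ be the distance to the nearest nucleus, and let $W$ be the sum of $1/d(x_j)$ over the electrons. Let $d_k$ be the distance from $y_k$ to the nearest other nucleus. Then
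\begin{equation}\label{LY}
\sum_{a<b}\frac{z_az_b}{|x_a-x_b|}\ge-(2Z+1)W+\frac{Z^2}4\sum_k\frac1{d_k}.
\end{equation}

As in \cite{LSS}, we combine \eqref{square} with (b) and (c), here applied to $aE_O$ and to $b$ times the root of the Dirichlet operator $P^2$ in $O$. As in Lemma~\ref{IMS lemma}, this root dominates $|P|$. So for $a>b>0$ and $0\le\gamma\le1$ on $L_2(O,\mathbb{C}^4)$,
\begin{equation}\label{BKS}
b\Tr|P|\gamma\le a\Tr E_O\gamma+\frac{4L_0a^4}{(a^2-b^2)^{3/2}}\int_O|B|^2 .
\end{equation}
In particular $\Tr|P|\gamma\le2\Tr|D|\gamma+C\|\gamma\|m$ for every $\gamma\ge0$. With \eqref{LLS} and \eqref{Daubechies} this gives, for $0\le\gamma\le1$ and for every state respectively,
\begin{equation}\label{rough}
\int\rho_\gamma^{4/3}\le C(\Tr|D|\gamma+m),\qquad V\ge-C(T+m).
\end{equation}

We split $1/|x|=w_r(x)+v_r(x)$, where
\[
w_r(x):=\frac{e^{-|x|/r}}{|x|},\qquad\hat v_r(k)=\frac{4\pi}{|k|^2(1+r^2|k|^2)},\qquad v_r(0)=\frac1r .
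\]
Let $\fq:=\sum_az_a\delta_{x_a}$ and $\hat\fq(k)=\sum_az_ae^{-ik\cdot x_a}$. The next lemma is proved in Appendix~\ref{Coulomb appendix}.

\begin{lemma}\label{Coulomb lemma}
{\em(i)} For numbers $0\le f_a\le1$ and $r>0$,
\[
\sum_{a<b}\frac{z_az_bf_af_b}{|x_a-x_b|}\ge-(2Z+1)\sum_{\rm electrons}\frac{f_j}{d(x_j)},\qquad\sum_{a<b}z_az_bw_r(x_a-x_b)\ge-CW .
\]

{\em(ii)} For every state and $r\ge1$,
\[
\langle W\rangle+\int\hat v_r(k)\big\langle|\hat\fq(k)|^2\big\rangle\,dk\le C(T+m+|V|+K).
\]

{\em(iii)} In a state with exactly $N$ electrons, the expectation of their mutual repulsion is at most $CN^{2/3}(T+m)$.
\end{lemma}

We need the stability theorem of \cite{LSS} in a local form which tolerates a small component of negative energy.

\begin{lemma}\label{stability lemma}
Assume the hypothesis of Theorem~\ref{BR theorem} or~\ref{magnetic theorem}. Let $O$ be open, and let $\zeta$ be a cutoff whose support has distance at least $2$ from $\R^3\setminus O$. Then for every state
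\begin{multline*}
T(\Gamma)+\alpha V(\Gamma_\zeta)+\frac1{8\pi\alpha}\int_O|B|^2\ge c\Big(T(\Gamma)+|V(\Gamma_\zeta)|+\int_O|B|^2\Big)\\
-C\big(N+\|\nabla\zeta\|_\infty^2m+\Tr|P|\zeta\Lambda^\perp\gamma\Lambda^\perp\zeta\big).
\end{multline*}
\end{lemma}
\begin{proof}
Let $\chi$ be a cutoff supported in $O$ with $\chi\zeta=\zeta$. Let $\gamma'$ be the one--electron density matrix of $\Gamma_\zeta$, conditioned on the particle numbers and on the positions of the nuclei. Put $\gamma_+:=\chi\Lambda\gamma'\Lambda\chi$ and $\gamma_-:=\chi\Lambda^\perp\gamma'\Lambda^\perp\chi$. Then $\gamma'\le(1+\eps)\gamma_++(1+\eps^{-1})\gamma_-$.

The unitary matrix $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ anticommutes with $D$, so $\gamma_++J\gamma_+J^*\le1$. This operator has density $2\rho_{\gamma_+}$. Hence \eqref{Daubechies} holds for $\gamma_+$ with $2^{1/3}$ in place of $4^{1/3}$, and \eqref{BKS} holds for $\gamma_+$ with $2L_0$ in place of $4L_0$. Now \eqref{LLS} gives, for every $\eps>0$,
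\[
V\ge-(\kappa+\eps)\Tr|P|\gamma_+-C_\eps\Tr|P|\gamma_- .
\]
This bound is linear in the state, so it holds for $\Gamma_\zeta$ with $\gamma'=\zeta\gamma\zeta$. It implies
\[
\alpha V-c|V|\ge-b\Tr|P|\gamma_+-C\Tr|P|\gamma_-,\qquad b:=(\alpha+c)(\kappa+\eps).
\]
For small $c$ and $\eps$ we can choose $a\in(b,1)$. In the magnetic model \eqref{condition} allows us to have also $2L_0a^4(a^2-b^2)^{-3/2}<1/(8\pi\alpha)$. We apply the improved form of \eqref{BKS} and note that $\Tr E_O\gamma_+\le\Tr|D|\gamma+CN$ by Lemma~\ref{IMS lemma}.

Finally, $\chi\Lambda^\perp\zeta=\chi[\zeta,\Lambda]+\zeta\Lambda^\perp$. By Lemmata~\ref{commutator lemma}, \ref{IMS lemma} and the remark after \eqref{BKS}, the first summand contributes at most $C\|\nabla\zeta\|_\infty^2(N+m)$ to $\Tr|P|\gamma_-$.
\end{proof}

\subsection{Entropy Estimate}

Let $O_r:=\{x:\dist(x,O)<r\}$.

\begin{lemma}\label{entropy lemma}
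If the nuclei are confined to a bounded open set $O$, then for every $\eps>0$
\[
S(\Gamma)\le\eps\Big(T+m+|O_1|+\int\dist(x,O)\rho_\gamma\Big)+C_\eps n .
\]
\end{lemma}
\begin{proof}
By subadditivity we may treat each species separately. For either statistics and any one--particle operator $h\ge1$, the Gibbs principle gives $S\le\Tr h\gamma+2\Tr e^{-h}$. We take $h=\eps h_0+b$ with a large constant $b$. For the nuclei $h_0$ is the kinetic energy, and $\Tr e^{-\eps h_0}\le C_\eps|O|$ by the diamagnetic inequality.

For the electrons $h_0:=|D|+\dist(\cdot,O)$. Let $\gamma$ project onto an $l$--dimensional subspace on which $h_0\le E$, where $E\ge1$. At least half of the mass of $\rho_\gamma$ lies in $O_{2E}$, so \eqref{rough} gives $l^{4/3}|O_{2E}|^{-1/3}\le C(El+m)$. Since $|O_{2E}|\le CE^3|O_1|$, we get $l\le CE^6(|O_1|+m)$. Thus $\Tr e^{-\eps h_0}\le C_\eps(|O_1|+m)$.
\end{proof}

\section{Proof of Theorems \ref{BR theorem} and \ref{magnetic theorem}: ``Easy Part''}\label{easy}

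Let $\Delta:=\{x:0<x^1<x^2<x^3<\ell\}$. The reflections in the faces of this simplex generate a $2\ell\mathbb{Z}^3$--periodic tiling of $\R^3$, and each tile is the image of $\Delta$ under exactly one element of the reflection group. For small $\delta>0$ put
\[
\Delta^{(s)}:=\{x\in\Delta:\dist(x,\partial\Delta)>s\delta\ell\}.
\]
Let $\eta(x)=(\delta\ell)^{-3}\eta_0(x/\delta\ell)$, where $\eta_0$ is a smooth radial probability density supported in $|x|\le1/2$. Throughout, $\ell$ is large depending on $\delta$. We call a quantity \emph{negligible} if it is $O(e^{-c_\delta\ell})$.

A \emph{block} is a pair $(A,\Gamma)$ with the following properties. The potential $A\in\cA$ satisfies $A|_\Delta\in H^1(\Delta)$ and $m(A)\le\ell^4$. The state $\Gamma$ has exactly $K$ nuclei and $ZK\le\ell^4$ electrons. The electrons are upper spinors, and all particles are supported in $\Delta^{(2)}$. The physical state of the block is $\Gamma_U$, which has the same kinetic energy and entropy as $\Gamma$. If $q$ is the mean charge density of $\Gamma_U$, we put
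\begin{equation}\label{Phi}
\Phi:=T(\Gamma)+\alpha V(\Gamma_U)+\frac1{8\pi\alpha}\int_\Delta|B|^2-\tau S(\Gamma),\qquad Y:=\ell^2\|\eta*q\|_2^2 .
\end{equation}
Thus $Y$ measures the macroscopic electric field. The \emph{cost} of the block is
\[
\Psi:=\Phi+C_0Y+\ell^{-1}(T+K),
\]
where $C_0$ is independent of $\delta$ and $\ell$ and is fixed in the next proof.

\begin{lemma}\label{gluing lemma}
Let $(A_i,\Gamma_i)$ be finitely many blocks, and let $t_i\ge0$ satisfy $t:=1-\sum t_i>0$. Suppose that $\nu':=|\Delta|^{-1}\sum t_iK_i$ obeys $0<\nu-\nu'<2\nu t$. Then for every van Hove sequence of density $\nu$
\[
\limsup_{j\to\infty}\frac{F(K_j,\Omega_j)}{|\Omega_j|}\le\frac1{|\Delta|}\sum_it_i\Psi_i+C(\nu-\nu').
\]
This is true for every wall, and also if $A$ must vanish outside $\Omega_j$.
\end{lemma}

\begin{proof}
Let $\cD(f,h):=\iint f(x)h(y)|x-y|^{-1}dx\,dy$.

\paragraph{1.} We first construct \emph{filling blocks}, with $A=0$, any number $K\le3\nu|\Delta|$ of nuclei, and $\Psi\le CK$. Take $K$ points of a cubic lattice of spacing $(4\nu)^{-1/3}$. At each point put one nucleus and $Z$ electrons in fixed smooth radial orbitals with small, disjoint supports.

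The map $U_0$ turns such an orbital into a spinor with a smooth, radial, exponentially decaying density. So each of these atoms has a neutral radial mean charge, and its potential decays exponentially. Dropping the exchange terms we get $V\le\frac12\cD(q,q)\le CK$. The Fourier transform of the charge of one atom is $O(|k|^2)$, whence $Y\le C_\delta K^2\ell^{-5}\le K$. Also $T\le CK$.

\paragraph{2.} Extend $A_i|_\Delta$ to $\R^3$ by the reflections, treating it as a polar vector field. The tangential components are continuous across the faces. Hence the extension $A_i^\#$ is periodic, its curl has no surface part, and every tile carries the field energy $\int_\Delta|B_i|^2$.

Take a large $L\in2\ell\mathbb{N}$ and consider the cubes of the lattice $L\mathbb{Z}^3$ which lie in $\Omega_j$. Assign to the type $i$ a fraction of them which tends to $t_i$. In such a cube let $A=\xi A_i^\#$, where $\xi$ has compact support in the cube, $\xi=1$ at distance $\sqrt L$ from its boundary, and $|\nabla\xi|\le2/\sqrt L$. Elsewhere let $A=0$. Then $A\in\cA$, and $m_*\le C\ell^4$ for large $L$. The field energy of a cube of type $i$ is at most $L^3|\Delta|^{-1}\int_\Delta|B_i|^2+o(L^3)$.

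We use only the tiles at distance at least $\sqrt L$ from the boundaries of the cubes. In cubes of type $i$ we place the reflected copies of $\Gamma_i$. In the other cubes we place filling blocks. As $j\to\infty$ and then $L\to\infty$, the copies contain $(\nu'+o(1))|\Omega_j|$ nuclei. Since $0<\nu-\nu'<2\nu t$, the filling blocks can be chosen so that the total is exactly $K_j$.

Denote the occupied tiles by $\Delta_a$ and their blocks by $(A_a,\Gamma_a)$. Then $A=A_a$ on $\Delta_a$. Our trial state is the product of the $\Gamma_a$, with the proper statistics, followed by the isometry $U_A$. It is admissible for both walls. Its entropy is $\sum S(\Gamma_a)$. By Lemma~\ref{decay lemma}(i) its wall energy is $O(e^{-c\sqrt L})$ per electron. By Lemma~\ref{IMS lemma} and $E_{\Delta_a}$ being the same for $A$ and $A_a$, its kinetic energy is at most $\sum(T_a+C_\delta K_a\ell^{-2})$.

\paragraph{3.} Let $q_a$ be the mean charge density of $(\Gamma_a)_{U_A}$. The exchange terms between different blocks are non--positive, because the Coulomb kernel is positive definite. Hence
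\begin{equation}\label{product}
V\le\sum_aV\big((\Gamma_a)_{U_A}\big)+\sum_{a<b}\cD(q_a,q_b).
\end{equation}
Take a cutoff $\chi$ supported in $\Delta_a$ and equal to one on $\Delta_a^{(1)}$. By Lemma~\ref{decay lemma}(ii), $\chi U_{A_a}$ differs negligibly from $U_A$ and from $U_{A_a}$ on $L_2(\Delta_a^{(2)})$, in the respective energy norms. By Lemma~\ref{crude lemma} we may therefore replace $U_A$ by $U_{A_a}$ in the first sum. The error is a negligible multiple of $\sum(T_a+K_a)$. For the same reason $q_a$ differs in $L_1$ from the density used in \eqref{Phi} by a negligible multiple of $K_a$.

To estimate the second sum, write $q_a=q_a^0+r_a$ with $q_a^0:=q_aI_{\Delta_a^{(1)}}$. Let $c_a$ be the centre of $\Delta_a$ and $u_a(x):=(1+|x-c_a|/\ell)^4$. By H\"older's inequality $\|uq\|_{6/5}^2\le\|u^2q\|_1\|q\|_{3/2}$. So Lemmata~\ref{decay lemma}(i) and \ref{crude lemma}, together with the Sobolev inequality for the nuclei, give
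\[
\|q_a\|_{6/5}^2\le C\ell^8(T_a+K_a),\qquad\|u_ar_a\|_{6/5}^2\le e^{-c_\delta\ell}(T_a+K_a).
\]
By Newton's theorem the potential of $h_a:=q_a^0-\eta*q_a^0$ vanishes outside $\Delta_a$. Put $f_a:=q_a-h_a=\eta*q_a^0+r_a$. Then $\int f_a=0$, and for $a\ne b$
\[
\cD(q_a,q_b)=\cD(f_a,f_b)+\cD(h_a,r_b)+\cD(r_a,h_b).
\]
Here $|\cD(h_a,r_b)|\le C\|q_a\|_{6/5}\|u_br_b\|_{6/5}/u_b(c_a)$. The sum of these terms is a negligible multiple of $\sum(T_a+K_a)$.

Let $\phi$ be a test function and $\phi_a$ its mean over the ball $\mathcal{B}_a$ of radius $\ell$ around $c_a$. For the concentric balls $2^l\mathcal{B}_a$, $l\ge0$, the Sobolev--Poincar\'e inequality gives $\|\phi-\phi_a\|_{L_6(2^l\mathcal{B}_a)}\le C2^{l/2}\|\nabla\phi\|_{L_2(2^l\mathcal{B}_a)}$. For fixed $l$ at most $C2^{3l}$ of these balls overlap. Since $\int f_a=0$,
\begin{align*}
\Big|\int\phi\sum_af_a\Big|&\le C\sum_l2^{-7l/2}\sum_a\|u_af_a\|_{6/5}\|\nabla\phi\|_{L_2(2^l\mathcal{B}_a)}\\
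&\le C\|\nabla\phi\|_2\Big(\sum_a\|u_af_a\|_{6/5}^2\Big)^{1/2}.
\end{align*}
Therefore $\sum_{a<b}\cD(f_a,f_b)\le\frac12\cD(\sum f_a,\sum f_a)\le C\sum\|u_af_a\|_{6/5}^2$. Up to a negligible multiple of $T_a+K_a$, each term on the right is at most $CY_a$. This fixes $C_0$.

The functional in \eqref{F} is thus at most $\sum_a\Psi_a+o(|\Omega_j|)$, as $j\to\infty$ and then $L\to\infty$. This proves the lemma.
\end{proof}

With no blocks and $t=1$ the lemma gives $F(K_j,\Omega_j)\le C|\Omega_j|$ for large $j$.

\section{Proof of Theorems \ref{BR theorem} and \ref{magnetic theorem}: ``Hard Part''}\label{hard}

Fix a van Hove sequence of density $\nu$ and a wall, and let
\[
f_*:=\liminf_{j\to\infty}F(K_j,\Omega_j)/|\Omega_j| .
\]
We pass to a subsequence which realizes $f_*$. The scale $\ell$ will be chosen in an interval $[\ell_0,\ell_0^2]$. In this section $o(1)$ denotes a quantity which becomes arbitrarily small if first $\delta$ is small, then $\ell_0$ is large, and then $j$ is large. An \emph{ensemble} is a finite family with probability weights, and $\E$ is the mean over it. We shall construct an ensemble of blocks with
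\begin{equation}\label{goal}
\E K=(\nu+o(1))|\Delta|,\qquad\E\Psi\le(f_*+o(1))|\Delta| .
\end{equation}

Write $\Omega:=\Omega_j$, and let $(A,\Gamma)$ attain the infimum \eqref{F} up to an error $1$. We use the Coulomb gauge, in which $\int|\nabla A|^2=m$. For both walls $\int\dist(x,\Omega)\rho_\gamma\le E_{\rm wall}+CN$; for the hard wall this follows from Lemma~\ref{decay lemma}(i). Lemma~\ref{stability lemma} with $O=\R^3$ and $\zeta=1$, Lemma~\ref{entropy lemma} and Lemma~\ref{Coulomb lemma}(ii) now show that $f_*$ is finite and that
\begin{equation}\label{a priori}
T+m+|V|+\langle W\rangle+\int\dist(x,\Omega)\rho_\gamma+\int\hat v_1\big\langle|\hat\fq|^2\big\rangle\le C|\Omega| .
\end{equation}

\subsection{Partition of Unity}

We move the tiling of Section~\ref{easy} by a random rotation and a random translation, both uniformly distributed (the translation over a period). The corresponding mean is denoted by $\operatorname{Av}$. If $\theta$ is a function on $\Delta$, then $\theta_i$ is its copy on the tile $\Delta_i$. We need a smooth form of the Graf--Schenker inequality (compare \cite{GS, HLS}). It is proved in Appendix~\ref{GS appendix}.

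\begin{lemma}\label{GS lemma}
There is a function $\theta\ge0$ of $x/\ell$, supported in $\Delta^{(4)}$, with $\theta^2$ smooth, $\max\theta<1$ and $|\nabla\theta|\le C_\delta/\ell$, such that $\eps_\delta:=1-|\Delta|^{-1}\int\theta^4\to0$ as $\delta\to0$ and
\[
\operatorname{Av}\sum_i\sum_{a<b}\frac{z_az_b\theta_i^2(x_a)\theta_i^2(x_b)}{|x_a-x_b|}\le\sum_{a<b}\frac{z_az_b}{|x_a-x_b|}+C\eps_\delta W+\frac{C_\delta n}\ell .
\]
\end{lemma}

Let $\vartheta$ be a second cutoff, equal to one on $\Delta^{(3)}$ and supported in $\Delta^{(2)}$. We choose it so that the gradients of $\vartheta$ and $\sqrt{1-\vartheta^2}$ are at most $C_\delta/\ell$. Let $\Gamma^i$ be obtained from $\Gamma$ by localizing the electrons with $\vartheta_i$ and the nuclei with $\theta_i$. In $\Gamma^i_\theta:=(\Gamma^i)_{\theta_i}$ both species are then localized with $\theta_i$. For any state put
\[
\cY:=\ell^2\big\langle\|\eta*\fq\|_2^2\big\rangle .
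\]
This is linear in the state, and it dominates $\ell^2\|\eta*\langle\fq\rangle\|_2^2$.

We first choose $\ell$. The particles are kept independently, so $\cY(\Gamma^i_\theta)$ exceeds $\ell^2\langle\|\eta*(\theta_i^2\fq)\|_2^2\rangle$ by at most $C_\delta/\ell$ times the number of particles in $\Gamma^i_\theta$. Plancherel's formula in the translation variable gives
\begin{align*}
\operatorname{Av}\sum_i\ell^2\|\eta*(\theta_i^2\fq)\|_2^2&\le C\ell^{-1}\sup_{\mathcal{O}\in O(3)}\iint|\hat\eta(k')|^2\big|\widehat{\theta^2}\big(\mathcal{O}(k'-k)\big)\big|^2|\hat\fq(k)|^2dk'dk\\
&\le C_\delta\int\frac{\ell^2|\hat\fq(k)|^2}{(1+\ell|k|)^4}\,dk .
\end{align*}
We have $\int_1^\infty\ell^2(1+\ell|k|)^{-4}\,d\ell/\ell\le C\hat v_1(k)$. By \eqref{a priori} and Markov's inequality,
\begin{equation}\label{good scale}
\operatorname{Av}\sum_i\cY(\Gamma^i_\theta)\le C_\delta|\Omega|/\log\ell
\end{equation}
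holds for at least two thirds of the $\ell\in[\ell_0,\ell_0^2]$, with respect to $d\ell/\ell$. We fix such an $\ell$.

Next we choose the tiling. Let $n_0:=\langle\sum_a(1-\sum_i\theta_i^2(x_a))\rangle$, so that $\operatorname{Av}n_0\le\eps_\delta n$. Fix a tiling for which
\[
\sum_iV(\Gamma^i_\theta)+\eps_\delta^{-1/2}n_0+(\log\ell)^{1/2}\sum_i\cY(\Gamma^i_\theta)
\]
does not exceed its mean. By Lemma~\ref{GS lemma}, \eqref{a priori} and \eqref{good scale}, this mean is at most $V(\Gamma)+o(|\Omega|)$. The first sum is at least $-C|\Omega|$ by Lemma~\ref{Coulomb lemma}(i). Hence
\begin{equation}\label{tiling}
\sum_iV(\Gamma^i_\theta)\le V(\Gamma)+o(|\Omega|),\qquad n_0=o(|\Omega|),\qquad\sum_i\cY(\Gamma^i_\theta)\le\frac{C|\Omega|}{(\log\ell)^{1/2}} .
\end{equation}

From now on we retain only the tiles within distance $\ell$ of $\Omega$. Their total volume is $(1+o(1))|\Omega|$. The other tiles contain no nuclei, so they have $V\ge0$. By \eqref{a priori} they contain at most $C|\Omega|/\ell$ electrons. Let $\Gamma^0$ be the localization of $\Gamma$ by the functions which complete the retained $\vartheta_i$, respectively $\theta_i$, to partitions of unity. It has $o(|\Omega|)$ particles, so $S(\Gamma^0)=o(|\Omega|)$ by Lemma~\ref{entropy lemma}.

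For each tile choose $A_i\in\cA$ with
\[
A_i=A\ \text{ on }\Delta_i,\qquad m(A_i)\le C\int_{\Delta_i}|\nabla A|^2 .
\]
To do so, extend $A$ minus its mean from $H^1(\Delta_i)$ to $H^1(\R^3)$, and restore the mean by a compactly supported gradient. The kinetic energy of $\Gamma^i$ is henceforth computed with $A_i$. Lemma~\ref{IMS lemma}, the IMS formula for the nuclei and subadditivity give
\begin{equation}\label{cut}
\sum_iT(\Gamma^i)\le T(\Gamma)+C_\delta\ell^{-2}|\Omega|,\qquad S(\Gamma)\le\sum_iS(\Gamma^i)+o(|\Omega|).
\end{equation}

\subsection{Selection of Cells}

A \emph{cell} consists of a potential $A_i$ and a sector of $\Gamma^i$, both moved to $\Delta$ by an isometry. We choose the tile uniformly and the sector with its probability, and obtain an ensemble. Denoting a cell again by $(A,\Gamma)$, we put
\begin{gather*}
\Phi:=T(\Gamma)+\alpha V(\Gamma_\theta)+\frac1{8\pi\alpha}\int_\Delta|B|^2-\tau S(\Gamma),\\
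\cE:=T(\Gamma)+|V(\Gamma_\theta)|+m+K+\ell^3,\qquad\Pi:=\Tr(|D|+|P|)\,\theta\Lambda^\perp\gamma\Lambda^\perp\theta .
\end{gather*}
The passage to sectors costs $O(\log\ell)$ of entropy per tile on average. So \eqref{rough} and \eqref{a priori}--\eqref{cut} imply
\begin{equation}\label{ensemble}\begin{gathered}
\E\Phi\le(f_*+o(1))|\Delta|,\qquad\E K=(\nu+o(1))|\Delta|,\qquad\E\cE\le C\ell^3,\\
\E\cY(\Gamma_\theta)\le C\ell^3(\log\ell)^{-1/2}.
\end{gathered}\end{equation}
Also $\E\Tr(1-\theta^2)\gamma=o(\ell^3)$. By \eqref{rough}, $N^{4/3}\le C\ell\cE$. The mean charge of $\Gamma_\theta$ is at most $C(\ell\cY)^{1/2}$ in modulus, so $ZK\le N+C(\ell\cY)^{1/2}$. Hence
\begin{equation}\label{moment}
\E n^{4/3}\le C\ell^4 .
\end{equation}

Next, $\E\Pi$ is negligible. Indeed, let $\gamma_i^-$ be the operator $\theta\Lambda^\perp\gamma\Lambda^\perp\theta$ formed with $(A_i,\Gamma^i)$. The electrons of the original state lie in the positive subspace, and the $\nabla\vartheta_i$ have disjoint supports. So Lemma~\ref{decay lemma}(iii) gives
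\[
\|\gamma_i^-\|\le Ce^{-\delta\ell/2},\qquad\sum_i\Tr|D_{A_i}|\gamma_i^-\le Ce^{-\delta\ell/2}|\Omega| .
\]
The term with $|P|$ is then controlled by the remark after \eqref{BKS}.

By Lemma~\ref{stability lemma} with $O=\Delta$, $\zeta=\theta$, and by Lemma~\ref{entropy lemma}, every cell satisfies
\begin{equation}\label{discard}
\Phi\ge-(\eps+o(1))\cE-C_\eps n-C\Pi\qquad\text{for all }\eps>0 .
\end{equation}
To \emph{discard} a cell means to replace it by the vacuum with $A=0$. By \eqref{discard}, the relations \eqref{ensemble} survive if we discard cells whose contribution to $\E n$ is $o(\ell^3)$. By \eqref{moment} this is the case for any family of cells of total weight $o(1)$. We may thus assume that every cell satisfies
\begin{equation}\label{good}
\cE\le\ell^3\log\ell,\qquad\Pi\le e^{-\delta\ell/4}.
\end{equation}

\subsection{Return to the Positive Subspace}

In this subsection $(A,\Gamma)$ is a cell with the property \eqref{good}. The sign $\lesssim$ denotes an inequality up to a factor $C_\delta(\log\ell)^C$. Thus $N,K,T,m\lesssim\ell^3$. Let
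\[
\omega:=[\theta,\Lambda],\qquad r:=\ell^{3/4},
\]
and for operators $f,h$ let
\[
X(f,h):=\Big\langle\sum_{i\ne j}(f_ih_j)^*w_r(x_i-x_j)f_ih_j\Big\rangle,
\]
where the sum runs over the electrons and $f_i$ acts on the $i$th of them. The next lemma uses the smoothing property of $\omega$.

\begin{lemma}\label{short range lemma}
$X(\omega,\theta)\lesssim\ell^{3-1/128}$ and $X(\omega,\omega)\lesssim\ell^{1-1/128}$.
\end{lemma}
\begin{proof}
The electrons are supported in $\Delta$. By Lemma~\ref{commutator lemma} with $\mu=19/20$ we can write $\omega I_\Delta=C_\delta\ell^{-1}e$, where
\[
e^*|D|e\le1,\qquad e^*e\le I_\Delta|D|^{-2\mu}I_\Delta\le(I_\Delta D^{-2}I_\Delta)^\mu .
\]
The last step is the operator concavity of $t^\mu$. The number of eigenvalues of $I_\Delta D^{-2}I_\Delta$ above $t\in(0,1]$ equals the number of negative eigenvalues of $D^2-t^{-1}I_\Delta$. By \eqref{square} and the Cwikel--Lieb--Rozenblum bound it is at most
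\[
C\int\big((|B|-1)_++t^{-1}I_\Delta\big)^{3/2}\le C(m+\ell^3t^{-3/2}).
\]
Since $5\mu/3>3/2$, the operator $\gamma_*:=(ee^*)^{8/3}=e(e^*e)^{5/3}e^*\le1$ satisfies
\[
\Tr|D|\gamma_*\le\Tr(e^*e)^{5/3}\le C(m+\ell^3).
\]
By \eqref{rough} its density $\rho_*$ obeys $\|\rho_*\|_{4/3}\lesssim\ell^{9/4}$.

Apply $h$ to one electron and fix its position $y$. The wave function remains antisymmetric in the other electrons. Hence $X(\omega,h)\le C_\delta\ell^{-2}\int\rho_{h\gamma h^*}(y)\phi(y)\,dy$, where $\phi(y)$ is the sum of the $N$ largest eigenvalues of $e^*w_r(\cdot-y)e$. By H\"older's inequality and the Araki--Lieb--Thirring inequality \cite{Ar}, which says that $\Tr(bab)^p\le\Tr b^pa^pb^p$ for $a,b\ge0$ and $p\ge1$,
\[
\phi(y)\le N^{5/8}\Big(\Tr\big(e^*w_r(\cdot-y)e\big)^{8/3}\Big)^{3/8}\le N^{5/8}\big(w_r^{8/3}*\rho_*\big)(y)^{3/8}.
\]
Now $\|w_r^{8/3}\|_{12/11}=Cr^{1/12}$, and Young's inequality gives
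\[
\ell^{-2}\|\phi\|_4\le\ell^{-2}N^{5/8}\big\|w_r^{8/3}*\rho_*\big\|_{3/2}^{3/8}\lesssim\ell^{-2+15/8+27/32}r^{1/32}=\ell^{3/4-1/128}.
\]
By \eqref{rough}, applied to $\theta\gamma\theta$ and to $e\gamma e^*$, we have $\|\rho_{\theta\gamma\theta}\|_{4/3}\lesssim\ell^{9/4}$ and $\|\rho_{\omega\gamma\omega^*}\|_{4/3}\lesssim\ell^{1/4}$. H\"older's inequality completes the proof.
\end{proof}

Put $f_0:=\vartheta U^*\theta$. The electrons of $\Gamma_{f_0}$ are upper spinors supported in $\Delta^{(2)}$. The corresponding physical state is $\Gamma_{Uf_0}$.

\begin{lemma}\label{projection lemma}
Uniformly in the cells with the property \eqref{good},
\[
V(\Gamma_{Uf_0})\le V(\Gamma_\theta)+o(\ell^3),\qquad\cY(\Gamma_{Uf_0})\le2\cY(\Gamma_\theta)+\ell^{5/2}.
\]
\end{lemma}
\begin{proof}
We have $\Lambda\theta=\theta-\omega-\theta\Lambda^\perp$. By Lemma~\ref{decay lemma}(ii), $|D|^{1/2}(Uf_0-\Lambda\theta)$ has negligible norm, and $\Pi$ is negligible by \eqref{good}. By Lemma~\ref{crude lemma} it therefore suffices to treat $\theta-\omega$ in place of $Uf_0$.

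For real $s$ with $|s|\le\ell^{1/2}$ the operator $\theta+s\omega$ is a contraction, since $\max\theta<1$ and $\|\omega\|\le C_\delta/\ell$. Moreover, $(\theta+s\omega)^*|D|(\theta+s\omega)\le C|D|$. The function
\[
p(s):=V(\Gamma_{\theta+s\omega})=p_0+p_1s+p_2s^2+p_3s^3+p_4s^4
\]
is a polynomial, and by \eqref{rough}
\begin{equation}\label{polynomial}
p(s)\ge-C\cE\qquad\text{for }|s|\le\ell^{1/2}.
\end{equation}
We claim that
\begin{equation}\label{coefficients}
\max\{p_2,|p_3|,|p_4|\}\le\ell^{3-1/300}.
\end{equation}
Given this, \eqref{polynomial} and $p_0\le\cE$ imply $-p_1\le C\cE/s+3s^3\ell^{3-1/300}$ for $1\le s\le\ell^{1/2}$. With $s=\ell^{1/1200}$ we get $-p_1\le o(\ell^3)$. Hence $p(-1)\le p_0+o(\ell^3)$, which is the first assertion. To prove \eqref{coefficients} we split the Coulomb kernel into $w_r$ and $v_r$.

\emph{Short range part.} The repulsion of the nuclei does not depend on $s$. The attraction is quadratic in $s$, and its contribution to $p_2$ is non--positive. The repulsion of the electrons has the form $\frac12\|\xi_0+s\xi_1+s^2\xi_2\|^2$ for certain vectors with
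\[
\|\xi_0\|^2=X(\theta,\theta),\qquad\|\xi_1\|^2\le4X(\omega,\theta),\qquad\|\xi_2\|^2=X(\omega,\omega).
\]
Lemma~\ref{Coulomb lemma}(iii) gives $\|\xi_0\|^2\lesssim\ell^5$. By Lemma~\ref{short range lemma}, the contributions to $p_2,p_3,p_4$ are $\lesssim\ell^{3-1/256}$ in modulus.

\emph{Long range part.} Write
\[
a_k:=(\theta+s\omega)^*e^{-ik\cdot x}(\theta+s\omega)=a_k^0+sa_k^1+s^2a_k^2 .
\]
Since $\omega^*=-\omega$, the linear term is the double commutator $a_k^1=[\theta e^{-ik\cdot x},\omega]$. Lemma~\ref{commutator lemma} gives
\begin{equation}\label{form factors}
\|a_k^1\|\le C_\delta\ell^{-1}\min\{1,|k|+\ell^{-1}\},\qquad\|a_k^2\|\le C_\delta\ell^{-2}.
\end{equation}
Let $Q_k:=Z\sum_le^{-ik\cdot y_l}-\sum_j(a_k)_j=Q_k^0+sQ_k^1+s^2Q_k^2$, where $j$ runs over the electrons. The long range part of $p(s)$ is
\[
\frac1{2(2\pi)^3}\int\hat v_r(k)\big(\langle Q_k^*Q_k\rangle-\Tr a_k^*a_k\gamma-Z^2K\big)\,dk .
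\]
The last two terms contribute $\lesssim\ell^3/r$ to each coefficient. For the first term we use the identity
\begin{equation}\label{variance}
\big\langle|\hat\fq(k)|^2\big\rangle_{\Gamma_{\theta+s\omega}}=\langle Q_k^*Q_k\rangle+\Tr(a_0-a_k^*a_k)\gamma ,
\end{equation}
in which the trace lies between $0$ and $N$. Put $\sigma_l^2:=\int\hat v_r\langle(Q_k^l)^*Q_k^l\rangle dk$. By \eqref{variance} at $s=0$ and Lemma~\ref{Coulomb lemma}(ii), $\sigma_0^2\lesssim\ell^3$. Since $\int\hat v_r\le C/r$ and $\int\hat v_r\min\{1,|k|^2\}\le C/r^2$, the bounds \eqref{form factors} give
\[
\sigma_1^2\lesssim\ell^4r^{-2}=\ell^{5/2},\qquad\sigma_2^2\lesssim\ell^2r^{-1}=\ell^{5/4}.
\]
The contributions to $p_2,p_3,p_4$ are at most $C(\sigma_1^2+\sigma_0\sigma_2+\sigma_2^2)\lesssim\ell^{5/2}$ in modulus. This proves \eqref{coefficients}.

Finally, integrate \eqref{variance} at $s=-1$ and at $s=0$ against $\ell^2|\hat\eta(k)|^2$. With \eqref{form factors} we get $\cY(\Gamma_{\theta-\omega})-2\cY(\Gamma_\theta)\lesssim\ell^2$, which gives the second assertion.
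\end{proof}

We now compare the remaining terms of $\Phi$. By Lemma~\ref{IMS lemma}, $T(\Gamma_{f_0})\le T(\Gamma)+C_\delta N\ell^{-2}$. The operators
\[
f_1:=\sqrt{1-\theta^2},\qquad f_2:=\Lambda^\perp\theta,\qquad f_3:=\sqrt{1-\vartheta^2}\,U^*\theta
\]
satisfy $\sum_{l=0}^3f_l^*f_l=1$. For $l=1,2,3$, Lemmata~\ref{IMS lemma} and \ref{decay lemma}(i) give $f_l^*(|D|+\dist(\cdot,\Delta))f_l\le C|D|$ on $L_2(\Delta)$. The numbers of electrons in these three states are $\Tr(1-\theta^2)\gamma$, at most $2\|\omega\|^2N+2\Pi$, and negligible, respectively. On average each of them is $o(\ell^3)$. We assign all nuclei to $\Gamma_{f_0}$. Subadditivity and Lemma~\ref{entropy lemma} then give
\[
\E S(\Gamma)\le\E S(\Gamma_{f_0})+o(\ell^3).
\]

Replace each cell by the sectors of $\Gamma_{f_0}$. For the new cells define $\Phi$ and $Y$ by \eqref{Phi}, and define $\cE$ with $V(\Gamma_U)$ in place of $V(\Gamma_\theta)$. We have shown that the new ensemble satisfies \eqref{ensemble}, with $Y$ in place of $\cY(\Gamma_\theta)$, and \eqref{moment}. The bound on $\E|V|$ follows here from the bound on $\E V$ and \eqref{rough}.

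The new cells also satisfy \eqref{discard}, with $\Pi=0$. To see this, apply Lemma~\ref{stability lemma} to $\Gamma_U$, with $\zeta=1$ on $\Delta^{(1)}$, $\supp\zeta\subset\Delta^{(1/2)}$ and $|\nabla\zeta|\le C_\delta/\ell$. Then remove $\zeta$ by Lemmata~\ref{decay lemma}(ii) and \ref{crude lemma}.

\subsection{Neutralization}

The new cells are blocks, except that their charge $Q:=ZK-N$ need not vanish. By the Schwarz inequality and Lemma~\ref{decay lemma}(i), $|Q|\le C(\ell Y)^{1/2}+1$. Let $\lambda:=(\log\ell)^{1/20}$. The cells with $\cE>\lambda\ell^3$ or $|Q|>\lambda^{-3}\ell^2$ have total weight $o(1)$. Among the others, those with $N<\ell^3/\lambda$ contribute $o(\ell^3)$ to $\E n$. We discard all these cells.

In each remaining nonempty cell we trace out particles until $K':=\min\{K,\lfloor N/Z\rfloor\}$ nuclei and $N':=ZK'$ electrons are left. At most $C\lambda^{-3}\ell^2$ particles are removed. The kinetic energy does not increase. The state of the removed particles has mean entropy $o(\ell^3)$ by Lemma~\ref{entropy lemma}, so the mean entropy decreases by at most $o(\ell^3)$. The mean charge density changes by at most $C\lambda^{-3}\ell^2$ in $L_1$, so $Y^{1/2}$ changes by at most $C_\delta\lambda^{-3}\ell^{3/2}$.

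It remains to control the Coulomb energy. Write $V(\Gamma_U)=V_{ee}-V_{en}+V_{nn}$, and let
\[
P(x,y):=x^2V_{ee}-xyV_{en}+y^2V_{nn}.
\]
The new Coulomb energy is at most $P(1-u,1-v)$, where $u:=1-N'/N$ and $v:=1-K'/K$ lie in $[0,C\lambda^{-2}\ell^{-1}]$. By Lemma~\ref{Coulomb lemma}(i), (ii) and homogeneity, $P\ge-C\cE$ on $[0,2]^2$. Lemma~\ref{Coulomb lemma}(iii) gives $V_{ee}\le C\lambda^{5/3}\ell^5$. The same bound holds for $V_{nn}$, because $\frac12V_{nn}-V_{ee}=P(1,1)-2P(1,\frac12)\le C\cE$. Hence $P(u,v)\le C\lambda^{-7/3}\ell^3$.

As in Lemma~\ref{projection lemma}, we bound the linear term by using $P(1+su,1+sv)\ge-C\cE$, now with $s=\lambda^{5/3}$. This gives
\[
P(1-u,1-v)\le P(1,1)+\frac{C\cE}s+(s+1)P(u,v)\le V(\Gamma_U)+C\lambda^{-2/3}\ell^3 .
\]
We have obtained an ensemble of blocks with $\E\Phi\le(f_*+o(1))|\Delta|$, $\E K=(\nu+o(1))|\Delta|$, $\E Y=o(\ell^3)$ and $\E(T+K)\le C\ell^3$. This proves \eqref{goal}.

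\subsection{Completion of the Proof}

Let $0<\eps<\nu/3$, and take an ensemble for which the errors $o(1)$ in \eqref{goal} are at most $\eps$. Multiply its weights by $1-t$, where $t:=3\eps/\nu$. In the notation of Lemma~\ref{gluing lemma} we then have $2\eps\le\nu-\nu'\le4\eps<2\nu t$. Hence every van Hove sequence $(K_j',\Omega_j')$ of density $\nu$, with any wall, satisfies
\[
\limsup_{j\to\infty}\frac{F(K_j',\Omega_j')}{|\Omega_j'|}\le(1-t)(f_*+\eps)+C\eps .
\]
Let $\eps\to0$. The upper limit along any sequence is then at most the lower limit along any other. So the limit exists and depends neither on the sequence nor on the wall. The potentials used in Lemma~\ref{gluing lemma} vanish outside the container, which gives the last statement of Theorem~\ref{magnetic theorem}.

Concavity in $\tau$ is inherited from \eqref{F}. For convexity, take two densities. Since \eqref{good scale} holds for two thirds of the scales, the two ensembles can be constructed with the same $\delta$ and $\ell$. Applying the above argument to a convex combination of these ensembles shows that $f$ is convex in $\nu$. Theorems~\ref{BR theorem} and \ref{magnetic theorem} are proved.

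\appendix

\section{Proof of Lemma \ref{Coulomb lemma}}\label{Coulomb appendix}

(i) Keep each particle independently with probability $f_a$, and apply \eqref{LY} to the particles which are kept. Removing nuclei can only increase $d(x)$, so the first bound follows by taking the mean. The function $e^{-|x|/r}$ is an average of Gaussians $e^{-t|x|^2}$ with respect to a probability measure, and
\[
e^{-t|x-y|^2}=(4t/\pi)^{3/2}\int e^{-2t|x-u|^2}e^{-2t|y-u|^2}du .
\]
Apply the first bound with $f_a=e^{-2t|x_a-u|^2}$ and integrate. This gives the second bound with $C=2^{3/2}(2Z+1)$.

(ii) Fix the nuclei. On the Voronoi cell of $y_k$ put $u(x):=1/\max\{d(x),d_k/2\}$. Then $\int u^4\le C\sum d_k^{-1}$. Hardy's inequality in the disjoint balls $|x-y_k|<d_k/2$ and the diamagnetic inequality give $d^{-2}\le C(P^2+u^2)$. By (b) and (c) of Section~\ref{lemmata}, for small $\eps>0$
\[
\Tr(|P|-\eps/d)_-\le\Tr\big(\tfrac12P^2-C\eps^2u^2\big)_-^{1/2}\le C\eps^4\sum_kd_k^{-1}.
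\]
We arrive at a bound of the type proved in \cite{LY}:
\begin{equation}\label{W}
\eps\langle W\rangle\le\Tr|P|\gamma+C\eps^4\Big\langle\sum_kd_k^{-1}\Big\rangle .
\end{equation}
Estimate the last sum by \eqref{LY}. For small $\eps$ this gives $\langle W\rangle\le C(T+m+|V|)$. Finally,
\[
\frac1{2(2\pi)^3}\int\hat v_r|\hat\fq|^2=\sum_{a<b}z_az_b\Big(\frac1{|x_a-x_b|}-w_r(x_a-x_b)\Big)+\frac1{2r}\sum_az_a^2 ,
\]
and (i) gives the rest.

(iii) Let $d_j'$ be the distance from the electron $x_j$ to the nearest other electron. Following \cite{LY}, let each electron play the role of a nucleus in \eqref{W} with probability $1/2$. On average the left side is at least $\frac\eps4\langle\sum1/d_j'\rangle$, and the last sum is at most $\langle\sum1/d_j'\rangle$. For small $\eps$ we get $\langle\sum1/d_j'\rangle\le C\Tr|P|\gamma$.

Spread each electron uniformly over the ball of radius $d_j'/2$. These balls are disjoint; let $\rho$ be the resulting density. By Newton's theorem and the Hardy--Littlewood--Sobolev and H\"older inequalities,
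\[
\sum_{i<j}\frac1{|x_i-x_j|}\le\frac12\cD(\rho,\rho)\le CN^{2/3}\int\rho^{4/3}\le CN^{2/3}\sum_j\frac1{d_j'} .
\]

\section{Proof of Lemma \ref{GS lemma}}\label{GS appendix}

By scaling we may take $\ell=1$. For a function $\phi$ let $h_\phi(|x|)$ be the spherical mean of $|\Delta|^{-1}\int\phi(u)\phi(u+x)\,du$. The left side of the inequality is $\sum_{a<b}z_az_bh_{\theta^2}(|x_a-x_b|)/|x_a-x_b|$.

The intersection of a simplex with its translate is a homothetic simplex. Hence $|\Delta\cap(\Delta+x)|=|\Delta|(1-\|x\|)_+^3$ for a certain norm $\|\cdot\|$. So for $h:=h_{I_\Delta}$ the function $-h'$ is convex, non--increasing and compactly supported on $[0,\infty)$. By P\'olya's criterion its cosine transform is non--negative. This is the observation behind \cite{GS}.

Let $\phi:=I_{\Delta^{(5)}}*\eta$. Then $h_\phi$, as a function on $\R^3$, is the convolution of $\eta*\eta$ with a rescaled copy of $h$. The derivatives $h_\phi'$ are uniformly bounded and converge to $h'$ on $(0,\infty)$ as $\delta\to0$. Thus $\eps':=\|h_\phi'-h'\|_{L_1(0,\infty)}\to0$. Put $\theta^2:=(1-2\eps'-\delta)\phi$. The square root of a non--negative function in $C_0^\infty$ is Lipschitz. The number $\eps_\delta=1-h_{\theta^2}(0)$ is at least $2\eps'$ and tends to zero.

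For $r>0$ let $u(s):=1-h_{\theta^2}(s)-\eps_\delta e^{-s/r}$. Then $u(0)=0$, and the Fourier transform of the bounded continuous function $u(|x|)/|x|$ is
\[
\frac{4\pi}{|k|^2}\bigg(-\int_0^\infty h_{\theta^2}'(s)\cos(|k|s)\,ds+\frac{\eps_\delta}{1+r^2|k|^2}\bigg).
\]
The first term in the bracket is at least $-\eps'$. Two integrations by parts show that it is also at least $-C_\delta|k|^{-2}$. So the bracket is non--negative for $|k|\le1/r$, and also for $|k|\ge1/r$ if $r=r(\delta)$ is small. Therefore $u(|x|)/|x|$ is positive definite, and its pair sum is at least $-C_\delta n$. Since
\[
\frac1{|x|}=\frac{h_{\theta^2}(|x|)}{|x|}+\frac{u(|x|)}{|x|}+\eps_\delta w_r(x),
\]
Lemma~\ref{Coulomb lemma}(i) completes the proof.

\begin{thebibliography}{99}

\bibitem{Ar} H. Araki, On an inequality of Lieb and Thirring, Lett. Math. Phys. 19 (1990), 167--170.

\bibitem{BR} G. E. Brown, D. G. Ravenhall, On the interaction of two electrons, Proc. Roy. Soc. London Ser. A 208 (1951), 552--559.

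\bibitem{CMPS} I. Catto, L. Meng, \'E. Paturel, \'E. S\'er\'e, Existence of minimizers for the Dirac--Fock model of crystals, Arch. Ration. Mech. Anal. 248 (2024).

\bibitem{DL} F. J. Dyson, A. Lenard, Stability of matter I, II, J. Math. Phys. 8 (1967), 423--434; 9 (1968), 698--711.

\bibitem{Fe} C. Fefferman, The thermodynamic limit for a crystal, Comm. Math. Phys. 98 (1985), 289--311.

\bibitem{GS} G. M. Graf, D. Schenker, On the molecular limit of Coulomb gases, Comm. Math. Phys. 174 (1995), 215--227.

\bibitem{Gr} R. B. Griffiths, Free energy of interacting magnetic dipoles, Phys. Rev. 176 (1968), 655--659.

\bibitem{HLS} C. Hainzl, M. Lewin, J. P. Solovej, The thermodynamic limit of quantum Coulomb systems, Parts I, II, Adv. Math. 221 (2009), 454--487, 488--546.

\bibitem{JQLHZ} Y. Jiang, Z. Qiu, J. Liu, H. Hao, X.-Y. Zhang, The thermodynamic limit of classical lattice dipoles in an applied field, arXiv:2612.10503.

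\bibitem{LLeb} E. H. Lieb, J. L. Lebowitz, The constitution of matter: existence of thermodynamics for systems composed of electrons and nuclei, Adv. Math. 9 (1972), 316--398.

\bibitem{LL1} E. H. Lieb, M. Loss, Stability of a model of relativistic quantum electrodynamics, Comm. Math. Phys. 228 (2002), 561--588.

\bibitem{LL2} E. H. Lieb, M. Loss, The thermodynamic limit for matter interacting with Coulomb forces and with the quantized electromagnetic field: I. The lower bound, Comm. Math. Phys. 258 (2005), 675--695.

\bibitem{LLS} E. H. Lieb, M. Loss, H. Siedentop, Stability of relativistic matter via Thomas--Fermi theory, Helv. Phys. Acta 69 (1996), 974--984.

\bibitem{LS} E. H. Lieb, R. Seiringer, The Stability of Matter in Quantum Mechanics, Cambridge University Press, 2010.

\bibitem{LSS} E. H. Lieb, H. Siedentop, J. P. Solovej, Stability and instability of relativistic electrons in classical electromagnetic fields, J. Stat. Phys. 89 (1997), 37--59.

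\bibitem{LY} E. H. Lieb, H.-T. Yau, The stability and instability of relativistic matter, Comm. Math. Phys. 118 (1988), 177--213.

\bibitem{MS} O. Matte, E. Stockmeyer, Spectral theory of no--pair Hamiltonians, Rev. Math. Phys. 22 (2010), 1--53.

\bibitem{MV} S. Morozov, S. Vugalter, Stability of atoms in the Brown--Ravenhall model, Ann. Henri Poincar\'e 7 (2006), 661--687.

\bibitem{RSS} R. Reuvers, J. P. Solovej, D. Stuart, Stability of matter interacting with classical non--abelian gauge fields, arXiv:2610.08313.

\bibitem{Th} B. Thaller, The Dirac Equation, Springer, 1992.

\end{thebibliography}

\end{document}
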